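\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\len}{len}
\newcommand{\bH}{\mathbb H}
\newcommand{\by}{\boldsymbol y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Boundary spin correlations in non-integrable Ising models:\\ a short proof of universality}
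\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cava, Giuliani and Greenblatt proved that a weak, even, finite range perturbation of the
critical two-dimensional Ising model changes the correlations of spins on the boundary of a
half-plane, to leading order, only by an analytic multiplicative constant. We give a short,
self-contained proof of their theorem, including the error bound and the existence of the
thermodynamic limit. We iterate a local analytic map, built from a polynomial decomposition of
the unperturbed propagator, and compare the orbit of the interacting model with that of a
solvable quadratic model. The proof needs no Gallavotti--Nicol\`o trees, no formula for the
propagator away from the boundary row, and no reflection symmetry.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

In a planar Ising model with free boundary conditions, a correlation of boundary spins is the
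Pfaffian of the two-point functions \cite{GBK}. On the critical half-plane the latter decay like
the inverse of the distance \cite{MW}. A next-nearest-neighbor or four-spin coupling generally
destroys the Pfaffian identity, but universality predicts that both facts survive at large
distances.

Aizenman, Duminil-Copin, Tassion and Warzel \cite{ADTW} established the asymptotic Pfaffian
structure for finite range ferromagnetic pair interactions, without identifying the two-point
function. For weak perturbations of either sign one can use the fermionic renormalization
group, as proposed by Pinson and Spencer \cite{Sp}. This led to the scaling limit of energy
correlations in the plane \cite{GGM} and on cylinders \cite{AGG1,AGG2}. Building on the last two
papers, Cava, Giuliani and Greenblatt \cite{CGG} obtained the scaling limit of boundary spin
correlations, with a rate of convergence. The recent preprint \cite{OAI} treats bulk spins and
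energies for square-symmetric perturbations by renormalizing directly in the spin variables. It
does not cover boundary insertions, and we know of no proof of the theorem of \cite{CGG} other
than the original one.

That proof extends the tree expansions of \cite{AGG1,AGG2}, and takes from those papers the
propagator bounds, the counterterms, the renormalization of edge terms and the method for
controlling the infinite volume limit. Here we prove the theorem from the beginning, using none
of these results.

\paragraph{The model.}
Let $\Lambda=(\mathbb Z/L\mathbb Z)\times\{1,\dots,M\}$, with columns numbered by the integers in
$(-L/2,L/2]$, and let $\bH=\mathbb Z\times\{1,2,\dots\}$. Fix $J_1,J_2>0$ and a real function $V$
on finite subsets of $\mathbb Z^2$ that is translation invariant, has finite range, and vanishes
on sets of odd cardinality. For $L$ large, $V$ is also defined on subsets of $\Lambda$. The
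Hamiltonian is
\begin{equation}
H_\Lambda(\sigma)=-\sum_{i=1}^2J_i\sum_{x,\,x+e_i\in\Lambda}\sigma_x\sigma_{x+e_i}
-\lambda\sum_{X\subset\Lambda}V(X)\prod_{x\in X}\sigma_x,\qquad \sigma\in\{\pm1\}^\Lambda .
\end{equation}
Put $t_i(\beta)=\tanh\beta J_i$. We write $\av{\cdot}_{\lambda,t(\beta);\Lambda}$ for the Gibbs
average at inverse temperature $\beta$, and replace $\Lambda$ by $\bH$ for its limit as
$L,M\to\infty$. At $\lambda=0$ the critical point $\beta_0$ is determined by
$t_2=(1-t_1)/(1+t_1)$. The symbols $t,t_1,t_2$ without an argument always refer to $\beta_0$.

\paragraph{Main result.}
We identify the boundary site $(y,1)$ with the integer $y$. For $\by=(y_1,\dots,y_m)$ with
$y_1>\dots>y_m$, let $\sigma_{\by}=\sigma_{y_1}\cdots\sigma_{y_m}$ and $d=\min_i(y_i-y_{i+1})$.

\begin{theorem}[{\cite[Theorem 1.1]{CGG}}]\label{thm}
There are $\lambda_0>0$ and functions $\beta_c(\lambda)$, $t_1^*(\lambda)$, $Z(\lambda)$, analytic
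for $|\lambda|<\lambda_0$, with the following properties. Let $t^*=(t_1^*,(1-t_1^*)/(1+t_1^*))$.
For every even $m\ge2$ and every $\by$ the half-plane limits below exist, and
\begin{equation}\label{main}
\av{\sigma_{\by}}_{\lambda,t(\beta_c(\lambda));\bH}
=Z(\lambda)^m\av{\sigma_{\by}}_{0,t^*(\lambda);\bH}+R(\by),
\end{equation}
where $R(\by)$ is analytic for $|\lambda|<\lambda_0$. There are positive functions $C(\theta)$ and
$\lambda_1(\theta)$ on $[0,1)$, respectively increasing and decreasing, with
$\lambda_1(0)=\lambda_0$, such that
\begin{equation}\label{rem}
|R(\by)|\le C(\theta)^m\,|\lambda|\,m!\,d^{-m/2-\theta}\qquad\text{for }|\lambda|<\lambda_1(\theta).
\end{equation}
\end{theorem}

The proof gives a little more. The limit $L,M\to\infty$ may be taken in any manner, whereas
\cite{CGG} keeps the aspect ratio bounded. One may choose $t_1^*(\lambda)\equiv t_1$, and any other
analytic choice with $t_1^*(0)=t_1$ works as well (Remark \ref{rk:tstar}). The argument in
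\cite[Section 2.3]{CGG} uses reflection symmetry of the interaction kernels, which we do not
need. Finally, the two-point function of the unperturbed model is asymptotic to
$(\pi t_2|y-y'|)^{-1}$, so the scaling limit of \eqref{main} is $Z^m$ times the Pfaffian of the
matrix with these entries above the diagonal.

\paragraph{Plan of the proof and its sources.}
Section \ref{sec:grass} writes the nearest-neighbor model as an integral over two Grassmann
variables per site, with an action of the form found by Plechko \cite{Pl}. There are then no
massive fields to eliminate. We decompose the propagator into polynomials of the lattice Dirac
operator, in the manner of Bauerschmidt \cite{Ba}. One elliptic estimate gives all the bounds we
need on these pieces, in the bulk and at the boundary. Since they have finite range, the
effective potentials in different domains agree \emph{exactly} wherever the domains agree
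locally. Thus there are no edge or finite size corrections to estimate separately.

Section \ref{sec:multi} constructs the renormalization map from two lemmas. The first is a
cumulant bound for dependency graphs, due to F\'eray, M\'eliot and Nikeghbali
\cite[Chapter 9]{FMN}, which we reprove for algebra-valued expectations. It integrates one
scale, and it also exponentiates the spin interaction. The second is the power counting. The
Gaussian measure is never renormalized. Instead, we tune the parameters so that the orbit of the
interacting model approaches that of a quadratic model. In Section \ref{sec:corr}, a suitable
weight on the sources yields \eqref{rem} for all $m$ at once.

Writing the perturbation in edge variables is an idea of \cite{GGM,AGG1}, and its combination
with linear boundary sources is from \cite{CGG}. The reasons why the theorem holds are also
theirs: quartic terms are irrelevant by anticommutativity, and quadratic edge terms by the
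boundary condition \cite{AGG2}. Our norms and the sequence-space fixed point are modelled on
the method of Brydges and Slade \cite{BS,BBS}; see \cite{GMR} for a Banach space treatment of
a fermionic model without boundary. We use without proof only textbook facts: the Wick rule
and the addition of covariances for Grassmann integrals, the Gram--Hadamard inequality,
Cayley's formula, and basic analysis.

Distances are taken in the maximum norm. Constants $C$ may depend on $V,J_1,J_2,\theta$, but
never on $\lambda$, the domain, the scale, $m$ or $\by$.

\section{Grassmann representation and the free propagator}\label{sec:grass}

\subsection{The nearest-neighbor model}

Attach Grassmann variables $\psi_x=(\psi^1_x,\psi^2_x)$ to each site of the cylinder, with the
conventions $\psi_{x+Le_1}=-\psi_x$ and $\int d\psi_x\,\psi_x^2\psi_x^1=1$. Given edge weights
$w_e$, let $\alpha_x=w_{\{x,x+e_1\}}\psi^1_{x+e_1}$ and $\alpha'_x=w_{\{x,x+e_2\}}\psi^2_{x+e_2}$,
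with $\alpha'_x=0$ on the top row. Set
\begin{equation}\label{action}
S_w=\sum_xS_{w,x},\qquad
S_{w,x}=\psi^2_x\psi^1_x+(\psi^1_x-\psi^2_x)(\alpha_x+\alpha'_x)+\alpha_x\alpha'_x .
\end{equation}
We write $\sigma_e$ for the product of the spins at the ends of $e$.

\begin{lemma}\label{lem:rep}
For all weights $w$ and all even $m\ge0$,
\[
2^{-LM}\sum_\sigma\sigma_{\by}\prod_e(1+w_e\sigma_e)
=\int D\psi\;\psi^2_{y_1}\cdots\psi^2_{y_m}\,e^{S_w}.
\]
\end{lemma}

\begin{proof}
The left side is the sum of $\prod_{e\in\cE}w_e$ over edge sets $\cE$ whose vertices of odd degree
are $y_1,\dots,y_m$. Let $\psi_x^1$ mark an occupied edge entering $x$ from the left, and
$\psi^2_x$ one entering from below; each $y_i$ receives a fictitious occupied edge from below.
Since
$e^{S_{w,x}}=(1+\psi_x^2\psi_x^1)(1+\alpha_x\alpha_x')+(\psi_x^1-\psi_x^2)(\alpha_x+\alpha_x')$,
multiplying by $e^{S_{w,x}}$ and integrating over $\psi_x$ acts as
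\[
1\mapsto1+\alpha_x\alpha'_x,\qquad \psi_x^2\psi_x^1\mapsto1+\alpha_x\alpha'_x,\qquad
\psi^1_x\mapsto\alpha_x+\alpha'_x,\qquad\psi^2_x\mapsto\alpha_x+\alpha'_x .
\]
This is the parity rule at $x$, with the correct weights. Integrate the rows from the bottom up,
each from left to right. Just before $x$ is integrated, order the pending edges as follows: the
vertical edges entering the row of $x$, from its right end to $x$; the horizontal edge entering
$x$; the vertical edges leaving the row, from $x-e_1$ to its left end. The map replaces two
consecutive entries of this list by the two corresponding entries of the next list. Hence it
sends ordered monomials to sums of ordered monomials, with no signs.

It remains to close each row. Let $x$ be its leftmost site and $F$ the even monomial entering it
from below. Replace $\psi^1_{x+Le_1}$ by a new variable $\xi$, so that the row contributes a
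factor $F_0+\xi F_1$. The configurations in which the closing edge is empty are generated by
$\int FF_0$. Those in which it is occupied are generated by the coefficient of $\xi$, written on
the left, in $\int F\psi^1_x(F_0+\xi F_1)$, which is $-\int F\psi_x^1F_1$. The sum of the two is
the result of setting $\xi=-\psi_x^1$.
\end{proof}

\subsection{An elliptic estimate}

From now on $\Lambda$ is a cylinder or $\bH$ (for which $L=M=\infty$), and $\partial\Lambda$
consists of its extreme rows. Write $S=S_t=\frac12(\psi,A\psi)$ for the critical action. The
matrix $A$ is real, antisymmetric and of range one. It is the restriction to the rows of
$\Lambda$ of a translation invariant operator.

Let $(\tau_if)(x)=f(x+e_i)$, with $f=0$ outside $\Lambda$, and let $\nabla_i=\tau_i-1$. The
expression $\nabla_2f(x)$ is used only when $x$ and $x+e_2$ both lie in $\Lambda$. A \emph{row
operator} is a bounded, possibly matrix valued, multiplier in the horizontal momentum $k$, where
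$\tau_1=e^{ik}$. The row operator $\Theta:(\psi^1,\psi^2)\mapsto(a,v)$ given by
$a=(1+t_1\tau_1)\psi^1-\psi^2$ and $v=\psi^2$ has a bounded inverse. We have
\[
S=(\psi^2,(1-t_1\tau_1)\psi^1)+t_1(\psi^1,\tau_1\psi^1)+t_2(a,\tau_2v).
\]
Substituting $\psi^1=(1+t_1\tau_1)^{-1}(a+v)$ gives $A=\Theta^T\tilde A\Theta$, where
\begin{equation}\label{Atilde}
\tilde A=\begin{pmatrix}i\Delta&B\\-B^T&-i\Delta\end{pmatrix},\qquad B=t_2\tau_2-b,\qquad
b(k)-i\Delta(k)=\frac{1-t_1e^{ik}}{1+t_1e^{ik}},
\end{equation}
with $b$ and $\Delta$ real. Criticality means that $b(0)=t_2$. Moreover $b\ge t_2$, and
$\Delta^2+(b-t_2)^2$ is bounded above and below by constant multiples of $|e^{ik}-1|^2$.

The \emph{elementary fields} located at $x$ are the following linear forms in $\psi$:
\begin{itemize}
\item the differences $\nabla^\alpha\psi^1_x$ and $\nabla^\alpha\psi^2_x$ with $|\alpha|\le2$ that
involve only sites of $\Lambda$; they have \emph{order} $|\alpha|$;
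\item the \emph{boundary fields}, namely $(1+t_1)\psi_x^1-\psi^2_x$ if $x$ is in the bottom row and
$\psi^2_x$ if $x$ is in the top row; they have order $1$.
\end{itemize}

\begin{lemma}\label{lem:ell}
If $\phi$ is an elementary field of order $n$ and $1\le\ell\le\min(L,M)$, then for
$f\in\ell^2(\Lambda;\mathbb C^2)$
\begin{equation}\label{ell}
|\phi(f)|\le C\sum_{i=0}^2\ell^{\,i-1}\|A^{n+i}f\|_2 .
\end{equation}
On a cylinder, $\|A^{-1}\|\le C\min(L,M)$.
\end{lemma}

\begin{proof}
Let $(a,v)=\Theta f$. From \eqref{Atilde},
$\|\tilde A(a,v)\|^2=\|\Delta a\|^2+\|B^Ta\|^2+\|\Delta v\|^2+\|Bv\|^2$. In
$-B=(b-t_2)+t_2(1-\tau_2)$ the two summands commute, the first is nonnegative, and the second
has nonnegative real part. So $\|Bv\|^2\ge\|(b-t_2)v\|^2+t_2^2\|(1-\tau_2)v\|^2$, and likewise for
$B^T$. Therefore
\begin{equation}\label{H1}
\|\nabla_1f\|+\|(1-\tau_2)v\|+\|(1-\tau_2^T)a\|\le C\|Af\| .
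\end{equation}
In particular $\|\nabla_2f\|\le C\|Af\|$. Note that $(1-\tau_2)v=v$ on the top row and
$(1-\tau_2^T)a=a$ on the bottom row. The bound on $A^{-1}$ follows from \eqref{H1} by the
Poincar\'e inequality in either direction; horizontally we use antiperiodicity.

By \eqref{Atilde}, both $(1-\tau_2)v$ and $(1-\tau_2^T)a$ have the form
$\mathsf m Af+\mathsf m'\nabla_1f$ with row operators $\mathsf m,\mathsf m'$. This expresses
$\nabla_2f(x)$ through such functions evaluated at $x$ and $x+e_2$. It does the same for the
boundary fields, because $(1+t_1)f^1-f^2=a-t_1\nabla_1f^1$. Apply this twice for $\nabla_2^2$, and
recall that $\nabla_1$ commutes with $A$. We find that $\phi(f)$ is a sum of boundedly many point
values of functions $g=\mathsf m\nabla_1^iA^{n-i}f$. By \eqref{H1},
$\|\nabla^\alpha g\|\le C\|A^{n+|\alpha|}f\|$ for $\alpha\in\{0,1\}^2$. Now use, in each
coordinate, the one-dimensional inequality
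$\sup|g|\le C(\ell^{-1/2}\|g\|+\ell^{1/2}\|\nabla g\|)$.
\end{proof}

\subsection{Multiscale decomposition and Gram bounds}

Let $\gamma$ be a large power of $2$, to be fixed in Section \ref{sec:flow}, and let
$\ell_j=\gamma^j$. On a cylinder, let $N$ be the largest integer with $100\ell_N\le\min(L,M)$, and
$N'$ the smallest with $\ell_{N'}\ge\max(L,M)$. We assume $N\ge1$. On $\bH$, put $N=N'=\infty$.

Fix a constant $\varkappa$ that bounds $\|A\|$ in all domains. The formula
\[
\chi_j(i\varkappa\sin\vartheta)=\Big(\frac{\sin\ell_j\vartheta}{\ell_j\sin\vartheta}\Big)^8
\]
defines an even real polynomial of degree $8(\ell_j-1)$, with $\chi_j(0)=1$ and $\chi_0\equiv1$. On a
cylinder we redefine $\chi_{N'}\equiv0$. For $1\le j\le N'$ put
\begin{equation}
\cC_j=-A^{-1}\big(\chi_{j-1}(A)-\chi_j(A)\big).
\end{equation}
These matrices are antisymmetric, and on a cylinder they sum to the propagator $-A^{-1}$. For
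$j<N'$, $\cC_j$ is a polynomial in $A$ of degree less than $8\ell_j-8$. For every $j\le N'$,
$\cC_j$ vanishes between sites at distance $8\ell_j-8$ or more.

To an elementary field of order $n$ we give the weight
\begin{equation}\label{weight}
\omega_j(\phi)=\begin{cases}h\,\ell_j^{-1/2-n}&j\le N,\\
\omega_N(\phi)\,(\ell_N/\ell_j)^{7/2}&j>N.\end{cases}
\end{equation}

\begin{lemma}\label{lem:gram}
There is $h=h(\gamma)\ge1$, independent of $\Lambda$ and $j$, such that
$|\Pf\big((\phi_r,\cC_j\phi_s)\big)_{r,s}|\le\prod_r\omega_j(\phi_r)$ for all lists of elementary
fields.
\end{lemma}

\begin{proof}
Let $\ell=\ell_j$, $\bar\ell=\min(\ell_j,\ell_N)$ and $\Omega=(1-\ell^2A^2)^2\ge1$. Apply
\eqref{ell} with $\bar\ell$, and for $j>N$ use also $\|A^{-1}\|\le C\gamma\bar\ell$. This gives
$|\phi(f)|\le C_\gamma\bar\ell^{\,3-n}\ell^{-4}\|\Omega f\|$, that is,
$\|\Omega^{-1}\phi\|\le C_\gamma\bar\ell^{\,3-n}\ell^{-4}$.

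For real $|\xi|\le\varkappa$ and $j<N'$ we have $0\le\chi_j(i\xi)\le(\varkappa/\ell_j|\xi|)^8$ and
$|1-\chi_j(i\xi)|\le C\ell_j|\xi|$. By the spectral theorem,
$\|\Omega\cC_j\Omega\|\le C_\gamma\ell$. This also holds for $j=N'$, where $\|A^{-1}\|\le C\ell$.
The square of the Pfaffian is the determinant of the matrix with entries
$(\Omega^{-1}\phi_r,\Omega\cC_j\Omega\,\Omega^{-1}\phi_s)$, and the Gram--Hadamard inequality
concludes the proof.
\end{proof}

\subsection{A solvable comparison model}

For a symmetric $2\times2$ matrix $u$, let $G^\Lambda_u(n)$ be the average of
$\psi^2_{(n,1)}\psi^2_{(0,1)}$ on a cylinder, with respect to the quadratic action
$S+\sum_x\psi_x^Tu\nabla_1\psi_x$.

\begin{lemma}\label{lem:G}
There are functions $G_u(n)$ and $\varrho(u)$, analytic for $u$ in a fixed neighborhood of $0$,
with $\varrho(0)=1$, such that $\lim_{L\to\infty}\lim_{M\to\infty}G_u^\Lambda(n)=G_u(n)$ for real
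$u$. For $n\ge1$,
\begin{equation}\label{Gasy}
G_0(n)=\frac1{\pi t_2n}+O(n^{-2}),\qquad |G_u(n)-\varrho(u)G_0(n)|\le C|u|\,n^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
The new term adds $2i\sin k\,(\Theta^{-1})^*u\,\Theta^{-1}$ to $\tilde A$. The block of $\tilde A$
within one row becomes
$\left(\begin{smallmatrix}i\Delta_1&-b_1\\ b_2&-i\Delta_2\end{smallmatrix}\right)$, where
$\Delta_r-\Delta$ and $b_r-b$ are analytic and $O(|u|\sin k)$. The $\Delta_r$ are odd in $k$ and
$b_1b_2$ is even. For small real $u$ and $0<k<\pi$ we have $\Delta_r>0$ and $b_1b_2=|b_1|^2>0$.

Let $i\mu^{(M)}(k)$ be the diagonal entry of the inverse matrix corresponding to $v$ in the bottom
row. Then $G_u^\Lambda(n)=L^{-1}\sum_k\mu^{(M)}(k)\sin nk$, summed over antiperiodic momenta. Rows
are coupled only by $t_2(a,\tau_2v)$, so the Schur complement formula gives
\[
\mu^{(M+1)}=\frac{\Delta_1+t_2^2\mu^{(M)}}{\Delta_2(\Delta_1+t_2^2\mu^{(M)})+b_1b_2},
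\qquad\mu^{(0)}=0 .
\]
For $0<k<\pi$ the right side is a bounded increasing function of $\mu^{(M)}\ge0$. Hence
$\mu^{(M)}$ increases to the positive fixed point
\begin{equation}\label{mu}
\mu_u(k)=\frac{2\Delta_1}{q+\sqrt{q^2+4t_2^2\Delta_1\Delta_2}},\qquad
q=\Delta_1\Delta_2+b_1b_2-t_2^2 .
\end{equation}
The analytic functions $\Delta_1,\Delta_2,q$ vanish at $k=0$, and we divide each of them by $k$.
At $u=0$, the radicand and the denominator are then strictly positive on $[0,\pi]$. So $\mu_u(k)$
is analytic in a complex neighborhood of $\{0\}\times[0,\pi]$, with $\mu_u(\pi)=0$ and
$\mu_0(0)=1/t_2$. The Riemann sums converge to
$G_u(n):=\frac1\pi\int_0^\pi\mu_u(k)\sin nk\,dk$. Put $\varrho(u)=t_2\mu_u(0)$. Then
$\mu_u-\varrho\mu_0$ vanishes at $0$ and $\pi$ and is $O(|u|)$ in $C^2$, and two integrations by
parts give \eqref{Gasy}.
\end{proof}

\section{Multiscale analysis}\label{sec:multi}

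\subsection{Potentials and norms}

Attach a Grassmann source $\eta_y$ to each point $y$ of $\by$. We also allow a single source, in
which case $m=1$ and $d=\infty$. Cylinders are taken so large that $\ell_N\ge d$ and
$L\ge y_1-y_m+d$, when $m\ge2$. On scale $j$ each source has weight
\begin{equation}\label{sw}
\omega_j(\eta)=m^{-1}\min(\ell_j,d)^{1/2}.
\end{equation}

For a finite nonempty set $X\subset\Lambda$, let $\len X$ be the least number of edges in a
connected subgraph of the lattice containing $X$. If $X$ contains $k$ sources, then
$\len X\ge(k-1)d$. Let $\cA_X$ be the commutative algebra of even polynomials in the $\psi_x$ with
$\dist(x,X)\le1$ and the $\eta_y$ with $y\in X$.

Fix a scale $j$. Write $F\in\cA_X$ as a linear combination of products of sources and of
elementary fields located within distance $\ell_j$ of $X$. The \emph{cost} of this representation
is the sum of the absolute values of the coefficients, each multiplied by the weights $\omega_j$
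of its factors. Let $|F|_X$ be the infimum of the costs. Define $|F|_X^+$ in the same way, with
the weights of the elementary fields doubled. Both are norms, both satisfy
$|FF'|_{X\cup X'}\le|F|_X|F'|_{X'}$, and both are additive over terms that differ in their degree
in $\psi$ or in their sources.

A \emph{potential} is a family $U=(U_X)$ with $U_X\in\cA_X$. Its \emph{total} is $\sum_XU_X$, and
$U^0$ is obtained from $U$ by setting $\eta=0$. With $\kappa=6\log\gamma$, let
\begin{equation}\label{norm}
\|U\|_j=\sup_x\sum_{X:\,\dist(x,X)\le\ell_j}e^{\kappa\len X/\ell_j}|U^0_X|_X
+\sum_Xe^{\kappa\len X/\ell_j}|U_X-U^0_X|_X .
\end{equation}
The stronger norm $\|U\|_j^+$ is defined with $|\cdot|^+_X$ and $2\kappa$. When $\|U\|_j<\infty$, the
coefficient of each nonconstant monomial in the total is an absolutely convergent sum, also on
$\bH$, and sets of large length contribute exponentially little to it.

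We call $U$ \emph{homogeneous} on scale $j$ if $X\mapsto U^0_X$ is covariant under translations,
among the sets at distance more than $8\ell_j$ from $\partial\Lambda$. Let $\cB_j$ be the space of
such potentials that have no $\psi$-independent terms.

\subsection{Integration of one scale}

Let $T$ be a linear map with $T1=1$ that preserves each $\cA_X$ and acts only on the variables
$\psi$. Assume that
\begin{equation}\label{T}
|TF|_X\le|F|^+_X,\qquad
T(FF')=TF\cdot TF'\quad\text{for }F\in\cA_X,\ F'\in\cA_{X'},\ \dist(X,X')>8\ell_j .
\end{equation}
The main example is the Gaussian convolution $E_j$ with covariance $\cC_j$. It maps a product of
elementary fields to a sum over subsets of contracted factors, so Lemma \ref{lem:gram} gives the
bound in \eqref{T}. The factorization holds because $\cC_j$ has finite range. Let $T^c$ denote the
joint cumulants of $T$, and set
\[
\cN(U)_X=\sum_{n\ge2}\frac1{n!}\sum_{X_1\cup\dots\cup X_n=X}T^c(U_{X_1},\dots,U_{X_n}).
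\]

\begin{lemma}\label{lem:cum}
For $\varepsilon$ small enough, depending only on $\kappa$, the map $\cN$ is analytic on
$\{\|U\|_j^+\le2\varepsilon\}$, where it satisfies
$\|\cN(U)-\cN(\tilde U)\|_j\le C\varepsilon\|U-\tilde U\|_j^+$. For every finite
$\Lambda'\subset\Lambda$,
\begin{equation}\label{exp}
T\exp\sum_{X\subset\Lambda'}U_X=\exp\sum_{X\subset\Lambda'}\big(TU_X+\cN(U)_X\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $\ell=\ell_j$. Given $F_i\in\cA_{X_i}$ for $1\le i\le n$, join $i$ and $i'$ if
$\dist(X_i,X_{i'})\le8\ell$. Call the resulting graph $\mathcal G$, and let
$\mathrm{st}(\mathcal G)$ be its number of spanning trees. We claim that, with $X=\bigcup X_i$,
\begin{equation}\label{FMN}
|T^c(F_1,\dots,F_n)|_X\le2^{n-1}\,\mathrm{st}(\mathcal G)\prod_i|F_i|^+_{X_i}.
\end{equation}
The moments $M(I)=T\prod_{i\in I}F_i$ factorize over the connected components of $I$. Thus
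\[
M(I)=\sum_\pi\prod_{I'\in\pi}M(I')\prod_{\{I',I''\}\subset\pi}
\big(1-\mathbf 1(I'\text{ is adjacent to }I'')\big),
\]
where $\pi$ runs over the partitions of $I$ into connected blocks. Expand the last product and
group the terms by connected components. This identifies the cumulant as
$\sum_\pi c(\mathcal G/\pi)\prod_{I'\in\pi}M(I')$. Here $\mathcal G/\pi$ is the adjacency graph of
the blocks, and $c$ is the sum of $(-1)^{\#\text{edges}}$ over connected spanning subgraphs.
Deletion and contraction of an edge show inductively that $|c|\le\mathrm{st}$. A partition $\pi$,
together with a spanning tree of $\mathcal G/\pi$, can be encoded by a spanning tree of
$\mathcal G$ in which the edges between blocks are marked. This proves \eqref{FMN}.

Next we bound the $n$-linear map that sends potentials $U^1,\dots,U^n$ to
$\sum_{\bigcup X_i=X}T^c(U^1_{X_1},\dots,U^n_{X_n})$. In the first sum of \eqref{norm}, some $X_i$
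is within distance $\ell$ of $x$. In the second, some factor depends on the sources. At the
price of a factor $n$, we take this index as the root of the spanning tree. If $\mathcal G$ is
connected, then $\len X\le\sum_i\len X_i+16n\ell$. Sum over the sets, starting from the leaves.
Each child of $i$ meets the $8\ell$-neighborhood of $X_i$, which is covered by
$C(1+\len X_i/\ell)$ balls of radius $\ell$. If $i$ has $c_i$ children, we use
\[
(1+\len X_i/\ell)^{c_i}\le e\,c_i!\,e^{\kappa\len X_i/\ell}.
\]
So each tree contributes at most $C^n\prod_ic_i!\,\|U^i\|_j^+$. By Cayley's formula there are at most
$(n-1)!/\prod c_i!$ trees with given $(c_i)$, and there are at most $4^n$ sequences $(c_i)$. The
$n$-linear map therefore has norm at most $C^nn!$, which gives analyticity and the Lipschitz
bound. With $U$ replaced by $sU$, \eqref{exp} is the definition of cumulants as an identity of
power series in $s$, and both sides converge for $|s|\le1$.
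\end{proof}

The proof works for any $\kappa\ge1$ and any weights. It also applies when the domain of $T$ is
another increasing family of commutative algebras with submultiplicative norms $|\cdot|_X^+$. We
use this freedom once, in the next subsection.

\subsection{The initial potentials}\label{sec:init}

For each $X$ with $V(X)\neq0$, choose a set of edges $\cE(X)$ in the smallest rectangle containing
$X$, such that $\prod_{x\in X}\sigma_x=\prod_{e\in\cE(X)}\sigma_e$. This is possible since $|X|$ is
even, and we make the choice translation covariant. Introduce commuting symbols $s_e$ with
$s_e^2=1$, and write $s_\cE=\prod_{e\in\cE}s_e$. Let $w^\cE$ be the weights $t(\beta)$, inverted on
$\cE$, and define the linear map
\[
Ts_\cE=\Big(\prod_{e\in\cE}t_e(\beta)\Big)\exp\big(S_{w^\cE}-S_{t(\beta)}\big).
\]
Because $(1+w\sigma_e)\sigma_e=w(1+w^{-1}\sigma_e)$, Lemma \ref{lem:rep} shows that inserting
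$\prod_{e\in\cE}\sigma_e$ in the spin sum amounts to inserting $Ts_\cE$ in the Grassmann integral.

Assign the edge $\{x,x+e_i\}$ to the site $x$. By \eqref{action}, $T$ factorizes over disjoint
sets of sites, and $Ts_\cE$ is a product of at most $|\cE|$ bounded local factors. So \eqref{T}
holds, with $|\cdot|^+_X$ of scale $1$ on the left, if we give $\sum c_\cE s_\cE$ the norm
$\sum|c_\cE|c_1^{|\cE|}$ with $c_1$ large. Apply Lemma \ref{lem:cum}, with $2\kappa$ in place of
$\kappa$, to the terms $\beta\lambda V(X)s_{\cE(X)}$, each attached to its rectangle. After
dropping constants we obtain a potential $\cV\in\cB_1$ with $\|\cV\|_1^+\le C|\lambda|$. It is
analytic near $(\lambda,\beta)=(0,\beta_0)$, and on a cylinder
\begin{equation}\label{interacting}
\av{\sigma_{\by}}_{\lambda,t(\beta);\Lambda}
=\frac{\int D\psi\,\psi^2_{y_1}\cdots\psi^2_{y_m}\,e^{S_{t(\beta)}+\sum_X\cV_X}}
{\int D\psi\,e^{S_{t(\beta)}+\sum_X\cV_X}} .
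\end{equation}

Let $\Gamma$ be a small symmetric $2\times2$ matrix, let $z$ be a small number, and put
\[
\mathsf s=t_2\begin{pmatrix}0&\frac{1+t_1}2\\ \frac{1+t_1}2&-1\end{pmatrix}.
\]
The \emph{interacting potential} $U_1$ is obtained from $S_{t(\beta)}+\cV+z\sum_y\eta_y\psi^2_y$ by
substituting $\psi_x\to(1+\mathsf s^{-1}\Gamma)\psi_x$ and then subtracting $S$. The terms $S_{w,x}$
and the source term at $x$ are attached to $\{x\}$. The substitution can be included in $T$, where
it only changes $c_1$. Hence $U_1\in\cB_1$ is analytic in $(\lambda,\beta-\beta_0,\Gamma,z)$ near the
origin, and vanishes there. By \eqref{sw} its norm is bounded uniformly in $\Lambda$, $m$ and $\by$.
On a cylinder let $\Xi(\eta)=\int D\psi\,e^{S+\sum_XU_{1,X}}$. The substitution is a change of
integration variables, so
\begin{equation}\label{coef}
z^m\av{\sigma_{\by}}_{\lambda,t(\beta);\Lambda}
=\text{the coefficient of }\eta_{y_m}\cdots\eta_{y_1}\text{ in }\Xi(\eta)/\Xi(0).
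\end{equation}

A \emph{coupling} is a list $g=(\nu,u_1,u_2,(z_y))$, where $u_1,u_2$ are symmetric matrices. It
defines a potential supported on single sites,
\[
P[g]_{\{x\}}=\nu\,\psi_x^1\psi_x^2+\sum_{i=1}^2\psi_x^Tu_i\nabla_i\psi_x+z_x\eta_x\psi_x^2 .
\]
The last term is present only at the sources, and the term $i=2$ is omitted on the top row. Let
$|g|_j=\ell_j|\nu|+|u_1|+|u_2|+\max|z_y|$. For $j\le N$,
\begin{equation}\label{Pg}
\|P[g]\|_j^+\le C\big(\ell_j|\nu|+|u_1|+|u_2|+\min(1,d/\ell_j)^{1/2}\max|z_y|\big)\le C|g|_j .
\end{equation}
The \emph{comparison potential} is $U_1^\circ=P[g^\circ]$, with $g^\circ=(0,u^\circ,0,z^\circ)$ and the
same $z^\circ$ at all sources. For this potential the coefficient in \eqref{coef} equals
$(z^\circ)^m\Pf\big(G^\Lambda_{u^\circ}(y_r-y_s)\big)$, by the Wick rule.

\subsection{Local and irrelevant parts}

\begin{lemma}\label{lem:loc}
There are linear maps $\cL_j$, from $\cB_j$ to couplings, and $\cR_j:\cB_j\to\cB_{j+1}$, such that
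$P[\cL_jU]+\cR_jU$ has the same total as $U$, and
\begin{equation}\label{contr}
\|\cR_jU\|^+_{j+1}\le c_0\|U\|_j\times
\begin{cases}\gamma^{-1}&\text{if }\ell_j<d,\\ \gamma^{-1/2}&\text{if }\ell_j\ge d,\end{cases}
\end{equation}
where $c_0$ depends only on $t$. For $j\ge N$, $\cL_j=0$ and $\cR_j$ is the identity. On $\bH$ with
one source, $|\cL_jU|_j\le C\|U\|_j$.
\end{lemma}

\begin{proof}
In this proof, constants depend only on $t$. Write $\ell=\ell_j$. A ball of radius $\gamma\ell$ is
covered by $C\gamma^2$ balls of radius $\ell$. If $j\ge N$, the weight of each field decreases by
$\gamma^{-7/2}$ and those of the sources do not change, so \eqref{contr} holds for the identity.
Let $j<N$.

The \emph{dimension} of a monomial is the sum of $\frac12+\text{order}$ over its elementary fields.
In passing from $\|\cdot\|_j$ to $\|\cdot\|_{j+1}^+$, the following factors appear.
\begin{itemize}
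\item The fields of a monomial of dimension $D$ give at most $(4/\gamma)^D$.
\item Each source gives at most $\gamma^{1/2}$ if $\ell<d$, and $1$ otherwise.
\item The exponential weight gives at most $\gamma^{-3\len X/\ell}$.
\item For source-free terms, the supremum in \eqref{norm} gives $C\gamma^2$. This improves to
$C\gamma$ for sets contained in the $11\ell$-neighborhood of $\partial\Lambda$.
\end{itemize}
Call $X$ \emph{small} if $\len X\le\ell$. The other sets already satisfy \eqref{contr}. Indeed,
without sources they gain $C\gamma^2\gamma^{-3}$. With $k\ge1$ sources and $\ell<d$, they have
$\len X\ge k\ell/2$ and gain $\gamma^{k/2}\gamma^{-3k/2}$. If $\ell\ge d$, every term with sources, on
any set, gains $(4/\gamma)^{1/2}$. If $\ell<d$, a small set contains at most one source.

It thus suffices to rewrite the terms on small sets, increasing their cost on scale $j$ by a
bounded factor, so that all monomials have
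\[
D\ge3\ \text{ (no source)},\qquad D\ge2\ \text{ (no source, near $\partial\Lambda$)},\qquad
D\ge\tfrac32\ \text{ (one source)}.
\]
Nothing is needed for source-free terms of degree at least $6$, or for terms with a source and at
least three fields. For the others we use discrete Taylor expansions over distances $O(\ell)$.
These have bounded cost, since each difference carries a weight $\ell^{-1}$, and the fields they
produce lie within distance $\ell_{j+1}$ of $X$. Let the \emph{root} of a small set be the leftmost
of its lowest points, and let $\Lambda_{\rm b}=\{x:\dist(x,\partial\Lambda)>9\ell\}$.

\emph{Quartic terms.} Write each field of order zero as a component of $\psi_x$, at the root $x$,
plus first differences. A product of three components of $\psi_x$ vanishes, so $D\ge4$.

\emph{Quadratic terms with root outside $\Lambda_{\rm b}$.} Expand in the same way about a nearest
site $x\in\partial\Lambda$. Modulo the boundary field at $x$, which has order one, the two
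components of $\psi_x$ are multiples of a single variable. Its square vanishes, so $D\ge2$.

\emph{Terms with one source $\eta_y$ and one field.} Expanding about $y$, and using the boundary
field again, gives $z_X\eta_y\psi_y^2$ plus monomials with $D\ge\frac32$. The number $z_X$ does not
depend on the representation: it is the value of the linear form on the constant function
\begin{equation}\label{f0}
f_0=\big((1+t_1)^{-1},1\big),
\end{equation}
on which all the fields of positive order near $y$ vanish. We remove $z_X\eta_y\psi^2_y$ from $U_X$,
and define the $z_y$-component of $\cL_jU$ as the sum of the $z_X$.

\emph{Quadratic terms with root $x\in\Lambda_{\rm b}$.} No boundary fields occur. Expand to second
order about $x$. Up to monomials with $D\ge3$ we obtain
\begin{equation}\label{taylor}
\nu_X\psi_x^1\psi_x^2+\sum_i\psi_x^Tu_{i,X}\nabla_i\psi_x+\sum_ic_{i,X}\nabla_i(\psi^1\psi^2)_x
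\end{equation}
with $u_{i,X}$ symmetric. Here the antisymmetric part has been rewritten by means of
$\psi^1\nabla\psi^2-\psi^2\nabla\psi^1=\nabla(\psi^1\psi^2)-\nabla\psi^1\nabla\psi^2$. Regard quadratic
polynomials as antisymmetric bilinear forms. The monomials with $D\ge3$ vanish on every pair
consisting of a constant and an affine function, and the values on such pairs determine the
coefficients in \eqref{taylor}. These coefficients therefore depend only on $U_X$, linearly and
covariantly under translations.

Remove \eqref{taylor} from $U_X$, and sum it over the small sets with root $x$. By homogeneity
the resulting coefficients $\nu,u_i,c_i$ are the same for all $x\in\Lambda_{\rm b}$. Since
$\Lambda_{\rm b}$ contains a ball of radius $\ell$,
\[
h^2\big(\ell|\nu|+|u_1|+|u_2|+|c_1|+|c_2|\big)\le C\|U\|_j .
\]
We take $\nu,u_1,u_2$ as the remaining components of $\cL_jU$. When summed over
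$x\in\Lambda_{\rm b}$, the $c_1$ term cancels. The $c_2$ term telescopes to $\pm c_2\psi_x^1\psi_x^2$ on
at most two rows, at the edges of $\Lambda_{\rm b}$. We put these terms in $\cR_jU$, together with
the source-free part of $-P[\cL_jU]_{\{x\}}$ for $x\notin\Lambda_{\rm b}$. Both contributions are
quadratic, lie near $\partial\Lambda$, and have norm at most $C\|U\|_j$ on scale $j$. So they can
be rewritten with $D\ge2$, as above.

All terms that have not been removed stay in $\cR_jU$, which is homogeneous on scale $j+1$. The
bound on $\cL_jU$ follows from the last display and from $\sum_X|z_X|\le C\|U\|_j$, valid for
$m=1$.
\end{proof}

\subsection{The renormalization map}\label{sec:flow}

Fix $\theta\in[\frac12,1)$. Put $\rho_j=\gamma^{-\theta}$ if $\ell_j<d$, and $\rho_j=\frac12$ otherwise.
We now fix $\gamma$ so large that \eqref{contr} gives $\|\cR_jU\|_{j+1}^+\le\frac18\rho_j\|U\|_j$. This
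determines $\kappa$ and $h$. The number $\varepsilon$ is chosen last.

Let $\cN_j$ be the map of Lemma \ref{lem:cum} for $T=E_j$, and let $\Pi$ delete the
$\psi$-independent terms of a potential. The \emph{orbit} of $U_1\in\cB_1$ is the sequence
$U_j=P[g_j]+K_j$ defined by $g_1=0$, $K_1=U_1$ and
\begin{equation}\label{flow}
\begin{gathered}
g_{j+1}=g_j+\cL_jI_j(g_j,K_j),\qquad K_{j+1}=\cR_jI_j(g_j,K_j),\\
I_j(g,K)=\Pi\big(E_jK+\cN_j(P[g]+K)\big).
\end{gathered}
\end{equation}
It is defined as long as $\|P[g_j]\|_j^+$ and $\|K_j\|^+_j$ are at most $\varepsilon$. The map $I_j$
takes values in $\cB_j$, because $\cC_j$ is translation invariant away from $\partial\Lambda$. Since
$\Pi E_jP[g]=P[g]$, the potentials $U_{j+1}$ and $\Pi(E_jU_j+\cN_j(U_j))$ have the same total. Let
$W_j(\eta)$ be the part of the total of $E_jU_j+\cN_j(U_j)$ that contains sources but no fields.
On a cylinder, \eqref{exp} and $\sum_j\cC_j=-A^{-1}$ show that $\Xi(0)\ne0$ and
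\begin{equation}\label{Xi}
\Xi(\eta)/\Xi(0)=\exp\sum_{j=1}^{N'}W_j(\eta),
\end{equation}
provided that the orbit is defined up to $N'$.

Let $\delta$ denote the difference between two arguments $(g,K)$, or between two orbits. For
small $\varepsilon$, Lemmas \ref{lem:cum} and \ref{lem:loc} give the two estimates on which the
rest of the proof is based:
\begin{align}
\|\delta I_j\|_j&\le2\|\delta K\|_j^++C\varepsilon\|P[\delta g]\|_j^+,\label{lipI}\\
\|\delta K_{j+1}\|^+_{j+1}&\le\tfrac14\rho_j\big(\|\delta K_j\|^+_j+C\varepsilon\|P[\delta g_j]\|_j^+\big).
\label{lipK}
\end{align}

\begin{remark}[Locality]\label{rk:local}
Consider the orbit of either initial potential of Section \ref{sec:init}, with fixed parameters,
and let $j\le N$. Then:
\begin{enumerate}
\item[(a)] $U_{j,X}$ is the same in any two domains in which the $8\ell_j$-neighborhoods of $X$,
including their sources, are the same;
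\item[(b)] $\nu_j,u_{1,j},u_{2,j}$ and each $z_{y,j}$ have the same values as on $\bH$ with one source.
\end{enumerate}
Both statements follow by induction. The entries of $\cC_j$ near $X$ have property (a), and
$\cN_j(U)_X$ involves only subsets of $X$. The coefficients extracted in Lemma \ref{lem:loc}
involve only small sets, which are either far from $\partial\Lambda$ or contain the source in
question. Apart from these coefficients, $(\cR_jU)_X$ depends only on $U_X$ and on the
$11\ell_j$-neighborhood of $X$. Finally, setting a source to zero commutes with all the operations.
\end{remark}

\subsection{Choice of the parameters}\label{sec:tune}

By Remark \ref{rk:local}, it is enough to study the couplings on $\bH$ with one source, as we do
throughout this subsection.

For $U\in\cB_j$, write the quadratic part of its total as $\frac12(\psi,Q\psi)+\eta\,(\xi,\psi)$. By
homogeneity, $q(n)=\lim_{x_2\to\infty}Q(x,x+n)$ exists for $n\in\mathbb Z^2$. Define the coupling
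\[
\cM U=\Big(\sum_nq_{12}(n),\ \tfrac12\sum_nn_1q(n),\ \tfrac12\sum_nn_2q(n),\ (\xi,f_0)\Big),
\]
with $f_0$ as in \eqref{f0}. It depends only on the total of $U$, and
\begin{equation}\label{M}
\cM P[g]=g,\qquad|\cM U|_j\le C\|U\|_j .
\end{equation}
To see the inequality, sum over the translates of each monomial in a representation of $U_X$.
Those of total order at least $2$ do not contribute. For total order $0$ and $1$, the absolute
values of the coefficients, weighted by $e^{\kappa\len X/\ell_j}$, add up per site to at most
$C\ell_j^{-1}\|U\|_j$ and $C\|U\|_j$ respectively. Order $1$ contributes only to the first moments.
For order $0$, the first moments cost a factor $\len X+2\ell_j$, which the exponential weight reduces
to $C\ell_j$. In the last component only the monomials $\eta\psi$ of order $0$ contribute, and they
have weight $h$.

\begin{lemma}\label{lem:ref}
For small $g^\circ=(0,u^\circ,0,z^\circ)$, the orbit of $U_1^\circ$ is defined for all $j$, is analytic
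in $g^\circ$, and satisfies $|g^\circ_j|_j+\|K_j^\circ\|_j^+\le C|g^\circ|_1$.
\end{lemma}

\begin{proof}
Cumulants of quadratic polynomials are quadratic, so every $U_j^\circ$ is quadratic in $(\psi,\eta)$.
Differentiate \eqref{exp} with respect to $\psi$, use the Gaussian integration by parts formula
$E_j(\psi F)=(\psi+\cC_j\partial_\psi)E_jF$, and let $\Lambda'\uparrow\bH$. After transposition, this gives
\[
Q_{j+1}=Q_j+Q_{j+1}\cC_jQ_j,\qquad\xi_{j+1}^T=\xi_j^T+\xi_{j+1}^T\cC_jQ_j ,
\]
where all kernels decay exponentially. Since $Q_1=u^\circ(\tau_1-\tau_1^T)$ annihilates constant
functions, so does every $Q_j$, and $(\xi_j,f_0)$ does not depend on $j$. The Fourier transforms of
the kernels $q_j$ vanish at zero momentum. By the first identity, those of $q_{j+1}$ and $q_j$ then
agree to first order. Hence $\cM U_j^\circ=g^\circ$ as long as the orbit is defined.

By \eqref{M}, $|g_j^\circ|_j=|g^\circ-\cM K_j^\circ|_j\le|g^\circ|_1+C\|K^\circ_j\|_j^+$. Comparing with the
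zero orbit in \eqref{lipK}, we obtain $\|K^\circ_{j+1}\|^+_{j+1}\le\frac12\|K_j^\circ\|^+_j+|g^\circ|_1$ for
small $\varepsilon$. The lemma follows by induction.
\end{proof}

We collect the free parameters in $p=(\beta-\beta_0,\Gamma,u^\circ,z)\in\mathbb C^8$.

\begin{proposition}\label{prop:tune}
For every sufficiently small $z^\circ>0$ there is a function $p(\lambda)$, analytic near $0$ and real
for real $\lambda$, with $p(0)=(0,0,0,z^\circ)$, such that the orbit of $U_1$ is defined for all $j$
and
\begin{equation}\label{tuned}
|g_j-g_j^\circ|_j+\|K_j-K_j^\circ\|_j^+\le C|\lambda|\,\ell_j^{-\theta}.
\end{equation}
\end{proposition}

\begin{proof}
Let $(\lambda,z^\circ,p)$ be close to the origin. Consider sequences $D=(D_j)_{j\ge1}$ with
$D_j\in\cB_j$, in the Banach space with norm $\|D\|=\sup_j\ell_j^\theta\|D_j\|_j$. Put
\[
\delta K_1=U_1-U_1^\circ,\qquad\delta K_{j+1}=\cR_jD_j,\qquad\delta g_j=-\sum_{i\ge j}\cL_iD_i .
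\]
Then $\ell_{j+1}^\theta\|\delta K_{j+1}\|^+_{j+1}\le\frac18\|D\|$ and $\ell_j^\theta|\delta g_j|_j\le C\|D\|$.
By \eqref{lipI} and Lemma \ref{lem:ref}, the right side of
\[
D_j=I_j(g_j^\circ+\delta g_j,K_j^\circ+\delta K_j)-I_j(g_j^\circ,K_j^\circ)
\]
has Lipschitz constant at most $\frac14+C\varepsilon\le\frac12$ on a small ball. At $D=0$ its norm is at
most $C\|\delta K_1\|_1^+$. So there is a unique small fixed point. It is analytic in the parameters
and satisfies $\|D\|\le C\|\delta K_1\|^+_1$. The sequence $(g_j^\circ+\delta g_j,K_j^\circ+\delta K_j)$ obeys
the recursion \eqref{flow}, and it is the orbit of $U_1$ provided that
\[
\Phi(\lambda,z^\circ,p):=\sum_{i\ge1}\cL_iD_i=0 .
\]

We solve these eight equations by the implicit function theorem. Let a dot denote a derivative in
$p$ at the origin. The potential $\dot{\delta K_1}$ is quadratic, $\Pi E_j$ fixes quadratic elements of
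$\cB_j$, and $\cN_j$ has no linear part. Thus $\dot D_1=\dot{\delta K_1}$ and $\dot D_{j+1}=\cR_j\dot D_j$.
It follows that $\cM\dot D_j=\cL_j\dot D_j+\cM\dot D_{j+1}$. Since $\cM\dot D_j\to0$,
\[
\partial_p\Phi(0)=\partial_p\,\cM(U_1-U_1^\circ)\big|_0=:\mathsf T .
\]
By \eqref{action}, the $\nu$-component of $\cM S_{t(\beta)}$ is $(t_1+t_2+t_1t_2)(\beta)-1$. It vanishes
at $\beta_0$ and has a positive derivative there. The $u_2$-component at $\beta_0$ is the invertible
matrix $\mathsf s$. The substitution $\psi\to(1+\mathsf s^{-1}\Gamma)\psi$ multiplies $\nu$ by a
determinant, and adds $2\Gamma+O(\Gamma^2)$ to $u_2$. Order the components as $(\nu,u_2,u_1,z)$ and the
parameters as $(\beta,\Gamma,u^\circ,z)$. Then $\mathsf T$ is block triangular, and its diagonal blocks
are a positive number, $2$, $-1$ and $1$. Hence it is invertible.

We obtain an analytic solution $p(\lambda,z^\circ)$, which is real for real arguments by uniqueness.
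At $\lambda=0$ it equals $(0,0,0,z^\circ)$, because then $U_1=U_1^\circ$. Fix $z^\circ$. Then
$\|\delta K_1\|_1^+\le C|\lambda|$, which gives \eqref{tuned}.
\end{proof}

From now on $p=p(\lambda)$, and $\beta_c(\lambda)$ is the corresponding value of $\beta$. We take
$z^\circ$ and then $|\lambda|$ so small that, for both orbits, the right side of \eqref{Pg} and the norms
of the initial potentials in all domains are at most $\varepsilon$. We also require
$|z(\lambda)|\ge z^\circ/2$.

\section{Correlation functions}\label{sec:corr}

\subsection{Bounds on the generating function}

Let $m\ge2$ be even, and let $\Lambda$ be a large cylinder. By Remark \ref{rk:local}, the couplings of
both orbits are those of Section \ref{sec:tune} for $j\le N$. For $j>N$ they are constant, and
$\|P[g_j]\|_j^+$ decreases by a factor $\rho_j/8$ at each step. Comparison with the zero orbit in
\eqref{lipK} gives $\|K_j\|^+_j\le\varepsilon$ inductively. So both orbits are defined up to $N'$.

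Let $j_*\ge1$ be the first index with $\ell_{j_*}\ge d$, and let $r_j=2^{-\max(j-j_*,0)}$. We claim that
\begin{equation}\label{two}
\|U_j-U_j^0\|_j^+\le Cr_j,\qquad
\|U_j-U_j^\circ\|_j^+\le C|\lambda|\min(\ell_j,d)^{-\theta}r_j ,
\end{equation}
and that the first bound also holds for the orbit $U_j^\circ$. Here $U_j^0$ is the orbit of $U_1^0$. In
each case $P[\delta g_j]$ satisfies the stated bound, by \eqref{Pg} and \eqref{tuned}. So does
$\delta K_1$; in the second case this is the Schwarz lemma. The bounds then propagate to $\delta K_j$
by \eqref{lipK}.

On polynomials in the sources, let $|\cdot|_*$ be the sum of the absolute values of the coefficients,
with each source weighted by $\sqrt d/m$. This is an algebra norm. For $\ell_j\ge d$, the weight equals
$\omega_j(\eta)$. For $\ell_j<d$, a term of $W_j$ with $k\ge2$ sources comes from a set with
$\len X\ge kd/2$. The ratio of its weight in $|\cdot|_*$ to its weight in $\|\cdot\|_j$ is then at most
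\[
\Big(\frac d{\ell_j}\,e^{-\kappa d/\ell_j}\Big)^{k/2}\le\frac{\ell_j}d .
\]
Lemma \ref{lem:cum} and \eqref{two} therefore give
\begin{equation}\label{W}
|W_j|_*+|W_j^\circ|_*\le C\min(1,\ell_j/d)\,r_j,\qquad
|W_j-W_j^\circ|_*\le C|\lambda|\,d^{-\theta}\min(1,\ell_j/d)^{1-\theta}r_j .
\end{equation}
The sums over $j$ are bounded by $C$ and by $C|\lambda|d^{-\theta}$. Hence the two generating functions
\eqref{Xi} differ by at most $C|\lambda|d^{-\theta}$ in the norm $|\cdot|_*$. Extracting the coefficient of
$\eta_{y_m}\cdots\eta_{y_1}$, we find
\begin{equation}\label{fin}
\Big|z^m\av{\sigma_{\by}}_{\lambda,t(\beta_c);\Lambda}
-(z^\circ)^m\Pf\big(G^\Lambda_{u^\circ}(y_r-y_s)\big)\Big|\le C|\lambda|\,m^m\,d^{-m/2-\theta}.
\end{equation}

\subsection{The half-plane limit}

Fix $j$ and $\by$. The polynomial $W_j$ is a sum over sets $X$ that contain a source. By Remark
\ref{rk:local}, each summand is independent of $\Lambda$ once $L$ and $M$ are large. The sets with
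$\len X>n$ contribute at most $Ce^{-\kappa n/\ell_j}$, uniformly in $\Lambda$, and only finitely many sets
remain. So $W_j$ converges as $L,M\to\infty$ in any manner, and likewise $W_j^\circ$. By \eqref{W} the
sums over $j$ converge too, uniformly in $\lambda$. Thus both terms in \eqref{fin} have limits, which
are analytic in $\lambda$.

For real $\lambda$, we may compute the second limit by sending $M\to\infty$ first. By Lemma \ref{lem:G}
it is $(z^\circ)^m\Pf(G_{u^\circ}(y_r-y_s))$, and this formula extends to complex $\lambda$ by analyticity.
At $\lambda=0$ we recover $\av{\sigma_{\by}}_{0,t;\bH}=\Pf(G_0(y_r-y_s))$.

A Pfaffian has $(m-1)!!$ terms, each with $m/2$ factors. Since $|u^\circ|\le C|\lambda|$, \eqref{Gasy}
implies
\[
\big|\Pf\big(G_{u^\circ}(y_r-y_s)\big)-\varrho(u^\circ)^{m/2}\av{\sigma_{\by}}_{0,t;\bH}\big|
\le C^m\,m!\,|\lambda|\,d^{-m/2-1}.
\]
Combine this with \eqref{fin} and $m^m\le e^mm!$. We obtain \eqref{main} and \eqref{rem}, for our fixed
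$\theta$ and on a disc that depends on $\theta$, with
\begin{equation}
t_1^*(\lambda)=t_1,\qquad Z(\lambda)=\frac{z^\circ}{z(\lambda)}\sqrt{\varrho(u^\circ(\lambda))}.
\end{equation}

\subsection{Independence of the exponent}

It remains to check that $\beta_c$ and $Z$ do not depend on $\theta$, which entered the construction
through $\gamma$. Carry out the construction with two exponents, and set the sources to zero. We keep
the notation $p,\cM,\mathsf T$ for the source-free components; $\mathsf T$ is still invertible.

Both scale ratios are powers of $2$, so infinitely many lengths $\ell$ are powers of both. Fix such a
length $\ell=\ell_j$. For $(\lambda,p)$ in a neighborhood of the origin that depends on $\ell$, the first
$j$ steps are defined on $\bH$ and on all large cylinders. On a cylinder, the total of $U_{j+1}$ is, up
to a constant, the logarithm of the Gaussian convolution of $\exp\sum_XU_{1,X}$ with covariance
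$-A^{-1}(1-\chi_j(A))$. It therefore depends on $\ell$ but not on $\gamma$. By Remark \ref{rk:local} and
exponential decay, the same is true of the total on $\bH$, and also for $U^\circ_{j+1}$. Hence
\[
\Phi_\ell(\lambda,p)=\cM(U_{j+1}-U_{j+1}^\circ)
\]
is the same analytic germ in both constructions. The linearized map preserves the totals of quadratic
potentials, so $\partial_p\Phi_\ell(0)=\mathsf T$.

By \eqref{M}, \eqref{tuned} and Cauchy's estimates, every Taylor coefficient of
$\Phi_\ell(\lambda,p(\lambda))$ tends to zero as $\ell\to\infty$, for either of the two curves $p(\lambda)$.
If the curves differ by $c\lambda^n+O(\lambda^{n+1})$, the $n$-th coefficients differ by $\mathsf Tc$ for
every $\ell$, so $c=0$. Thus the two curves coincide, and so do the two functions $\beta_c$. By
\eqref{main} with $m=2$, $Z^2$ is the limit of a ratio of two-point functions as $d\to\infty$. Since
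$Z(0)=1$, the two functions $Z$ coincide as well.

Let $\lambda^{(n)}$ and $C^{(n)}$ be the radius and the constant obtained for the exponent $1-1/n$, $n\ge2$.
Let $n(\theta)$ be the least $n\ge2$ with $\theta\le1-1/n$. Since $d\ge1$, Theorem \ref{thm} holds with
\[
\lambda_0=\lambda^{(2)},\qquad\lambda_1(\theta)=(1-\theta)\min_{n\le n(\theta)}\lambda^{(n)},\qquad
C(\theta)=(1+\theta)\max_{n\le n(\theta)}C^{(n)} .
\]
This completes the proof.\qed

\begin{remark}\label{rk:tstar}
Let $t_1^*(\lambda)$ be any analytic function with $t_1^*(0)=t_1$, for instance the one in \cite{CGG}.
Formula \eqref{mu} at $u=0$ holds for every critical pair $t^*$, and it is analytic in $t_1^*$. The
argument for \eqref{Gasy} shows that the boundary two-point function at $t^*(\lambda)$, continued
analytically if $t^*$ is complex, equals $(t_2/t_2^*)G_0(n)+O(|\lambda|n^{-2})$. After reducing
$\lambda_0$, the theorem therefore holds for this choice too, with $Z$ multiplied by $(t_2^*/t_2)^{1/2}$.
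\end{remark}

\begin{thebibliography}{AGG23}

\bibitem[ADTW19]{ADTW} M. Aizenman, H. Duminil-Copin, V. Tassion and S. Warzel, Emergent planarity in
two-dimensional Ising models with finite-range interactions, \emph{Invent. Math.} 216 (2019), 661--743.

\bibitem[AGG22]{AGG1} G. Antinucci, A. Giuliani and R. L. Greenblatt, Non-integrable Ising models in
cylindrical geometry: Grassmann representation and infinite volume limit, \emph{Ann. Henri Poincar\'e}
23 (2022), 1061--1139.

\bibitem[AGG23]{AGG2} G. Antinucci, A. Giuliani and R. L. Greenblatt, Energy correlations of
non-integrable Ising models: the scaling limit in the cylinder, \emph{Comm. Math. Phys.} 397 (2023),
393--483.

\bibitem[Bau13]{Ba} R. Bauerschmidt, A simple method for finite range decomposition of quadratic forms
and Gaussian fields, \emph{Probab. Theory Related Fields} 157 (2013), 817--845.

\bibitem[BBS19]{BBS} R. Bauerschmidt, D. C. Brydges and G. Slade, \emph{Introduction to a
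Renormalisation Group Method}, Springer, 2019; arXiv:1907.05474.

\bibitem[BS15]{BS} D. C. Brydges and G. Slade, A renormalisation group method. I. Gaussian integration
and normed algebras, \emph{J. Stat. Phys.} 159 (2015), 421--460.

\bibitem[CGG24]{CGG} G. Cava, A. Giuliani and R. L. Greenblatt, The scaling limit of boundary spin
correlations in non-integrable Ising models, arXiv:2408.12923.

\bibitem[FMN16]{FMN} V. F\'eray, P.-L. M\'eliot and A. Nikeghbali, \emph{Mod-$\phi$ Convergence:
Normality Zones and Precise Deviations}, Springer, 2016.

\bibitem[GBK78]{GBK} J. Groeneveld, R. J. Boel and P. W. Kasteleyn, Correlation-function identities for
general planar Ising systems, \emph{Physica A} 93 (1978), 138--154.

\bibitem[GGM12]{GGM} A. Giuliani, R. L. Greenblatt and V. Mastropietro, The scaling limit of the energy
correlations in non-integrable Ising models, \emph{J. Math. Phys.} 53 (2012), 095214.

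\bibitem[GMR21]{GMR} A. Giuliani, V. Mastropietro and S. Rychkov, Gentle introduction to rigorous
Renormalization Group: a worked fermionic example, \emph{JHEP} (2021); arXiv:2008.04361.

\bibitem[MW73]{MW} B. M. McCoy and T. T. Wu, \emph{The Two-Dimensional Ising Model}, Harvard University
Press, 1973.

\bibitem[Ope26]{OAI} OpenAI, Conformal universality of bulk Ising correlations under weak interactions,
preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[Ple96]{Pl} V. N. Plechko, Anticommuting integrals and fermionic field theories for
two-dimensional Ising models, arXiv:hep-th/9607053.

\bibitem[Spe00]{Sp} T. Spencer, A mathematical approach to universality in two dimensions,
\emph{Physica A} 279 (2000), 250--259.

\end{thebibliography}

\end{document}
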